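\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section} \allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ii}{\sqrt{-1}\,}
\begin{document}
\title{The Local Classification of Generalized Complex Structures on $TM\times\R^h$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\def\thefootnote{*}\footnotetext[1]%
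{{\it Mathematics Subject Classification: 53D18, 53D17, 53C15}.}}
\begin{center} \begin{minipage}{12cm}
A{\footnotesize BSTRACT. Vaisman described the stable, generalized complex structures with strictly classical components by means of a foliation, a transversal structure and a normal bundle. We give a local description of all the stable, generalized complex structures and, more generally, of all the generalized complex structures of any transitive Courant algebroid. No hypothesis is made on the components, on the twist, on the quadratic Lie algebra or on the regularity of the point. Each germ is isomorphic to an explicit model built from an integer $k$ and a transversal, holomorphic Dirac structure $D$, and $k$ together with the equivalence class of $D$ is a complete invariant. The proof rests on a Newlander-Nirenberg theorem for elliptic, complex Lie algebroids, which we deduce from Bailey's theorem. We also list all the germs of index one in dimension three, and we remove the eigenvalue hypothesis from Vaisman's normality criterion.}
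\end{minipage}
\end{center} \vspace{5mm}

\section{Brackets and isomorphisms}
Manifolds, bundles and mappings are smooth, unless they are said to be holomorphic. In \cite{V}, Vaisman defined generalized complex structures on the stable tangent bundle $TM\times\R^h$. He studied those with {\it strictly classical components}, which are the normal, generalized, almost contact structures, and proved that such a structure is equivalent to a parallelized foliation, a transversal, generalized complex structure and a suitable normal bundle (\cite{V}, Theorems 3.2 and 3.3). Normality was later discussed in \cite{AG}, and a Boothby-Wang theorem was obtained in \cite{P}.

Our aim is to describe {\it all} the stable, generalized complex structures near {\it any} point. We will see that there is again a local foliation with a transversal structure, now a holomorphic one. The role of the normal bundle is taken by a gauge transformation, which can be put in a standard form, and the transversal structure is unique. The result is the classification Theorem \ref{main}, valid for every transitive Courant algebroid. It is a local theorem, and it reduces the classification to that of holomorphic germs.

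For $h=0$, the local classification is due to Gualtieri \cite{G} at regular points, and to Abouzaid and Boyarchenko \cite{AB}, Bailey \cite{B} and Bailey and Gualtieri \cite{BG} in general; we use Bailey's theorem in an essential way. For other transitive Courant algebroids, the closest result is the Darboux theorem of Cort\'es and David \cite{CD}. It assumes that the quadratic Lie algebra is compact and semisimple, that the point is regular, and that a certain Lagrangian subalgebra is constant and regular. The same authors classified the structures with a non degenerate Poisson bivector field \cite{CD2}. None of these assumptions will be made here.

We write $\Gamma$ for spaces of cross sections, an index $c$ for complexification, $L_X$ for the Lie derivative and $i(X)$ for the interior product. Let $\g$ be a real Lie algebra with a non degenerate, invariant metric $\langle\,,\rangle$. The bundle $E=TM\oplus\g\oplus T^*M$ is a Courant algebroid with the anchor $\rho=pr_{TM}$, the metric
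$$\langle X+u+\alpha,Y+v+\eta\rangle=\alpha(Y)+\eta(X)+\langle u,v\rangle$$
and the (non skew) bracket
\begin{equation}\label{bracket}\begin{array}{l}
[X+u+\alpha,Y+v+\eta]=[X,Y]+([u,v]_\g+Xv-Yu)\vspace{1mm}\\
\hspace*{3.5cm}+\,(L_X\eta-i(Y)d\alpha+\langle du,v\rangle).\end{array}
\end{equation}
The operator $\ad e=[e,\cdot\,]$ is a derivation of the bracket and of the metric, and $[e,e']+[e',e]=d\langle e,e'\rangle$. If $\g=\R^{h,h}$ is abelian of signature $(h,h)$, the skew-symmetrization of (\ref{bracket}) is the untwisted, stable Courant bracket of index $h$ of \cite{V}.

Every transitive Courant algebroid is locally isomorphic to some $E$ \cite{S}. (Its quotient by $T^*M$ is a transitive Lie algebroid, hence it has local flat splittings \cite{M}. In the description of \cite{CSX} only a closed $3$-form then remains, and a local primitive removes it.) In particular, the twisted, stable brackets are locally isomorphic to the untwisted one. Thus, we may work with germs of $E$ at the origin of a coordinate space.

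\begin{defin}{\rm A {\it complex Dirac structure} is a subbundle $\LL=\LL^\perp$ of $E_c$ that is closed under the bracket. It is {\it elliptic} if $\rho(\LL)+\overline{\rho(\LL)}=T_cM$, and it is a {\it generalized complex structure} if $\LL\cap\bar\LL=0$.}\end{defin}

A generalized complex structure is elliptic. It is the $\sqrt{-1}$-eigenbundle of an endomorphism $\mathcal{J}$ of $E$, and $\rho\circ\mathcal{J}|_{T^*M}$ is a Poisson structure \cite{CD2}.

An {\it isomorphism} is a germ of a vector bundle isomorphism of the real bundles $E$ that covers an origin preserving diffeomorphism and respects the anchor, the metric and the bracket. A {\it complex isomorphism} is a map of the bundles $E_c$ with the same properties; it still covers a real diffeomorphism. A complex isomorphism $\Psi$ induces an automorphism $\Psi_\g$ of $\g_c=(\ker\rho)_0/T^*_{c,0}M$, which is called {\it real} if it preserves $\g$. A time dependent section $e_t$ of $E_c$ with a real anchor and $e_t(0)=0$ has a flow $\Psi_t$, defined on sections by $\dot\Psi_t=(\ad e_t)\Psi_t$, $\Psi_0=Id$. The flow consists of complex isomorphisms, and of isomorphisms if $e_t$ is real. The flow of a section of a complex Dirac structure preserves that structure.

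A {\it gauge transformation} is a complex isomorphism $\G$ that covers the identity and has $\G_\g=Id$. If $u$ is a $\g_c$-valued function and $\alpha$ is a complex $1$-form, both vanishing at $0$, then
\begin{equation}\label{ad}
(\ad u)(Y+v+\eta)=[u,v]_\g-Yu+\langle du,v\rangle,\quad
(\ad\alpha)(Y+v+\eta)=-i(Y)d\alpha
\end{equation}
are bundle maps, and $\G(u,\alpha)=e^{\ad u}e^{\ad\alpha}$ is a gauge transformation. With $A=(du)_0$ and $B=(d\alpha)_0$, its value at the origin is
\begin{equation}\label{gamma}
\gamma(A,B)(Y+v+\eta)=Y+(v-AY)+\big(\eta-i(Y)B+\langle A(\cdot),v-\tfrac12AY\rangle\big).
\end{equation}

Formula (\ref{bracket}) also defines a holomorphic Courant algebroid
$$\E_n=T^{1,0}\C^n\oplus\g_c\oplus T^{*1,0}\C^n,$$
for which we have the corresponding notions of a holomorphic Dirac structure and of a holomorphic isomorphism.

\begin{defin}{\rm A germ $D\subseteq\E_n$ of a holomorphic Dirac structure at $0$ is {\it centered} if $\rho(D_0)=0$. Then $D_0=\lf\oplus T_0^{*1,0}\C^n$, where $\lf=\lf^\perp\subseteq\g_c$, and we put
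$$W=\lf\cap\g,\qquad r=r(D)=\dim W.$$
Two centered germs $D,D'$ are {\it equivalent} if $D'=\chi(D)$ for a holomorphic isomorphism $\chi$ such that $\chi_\g$ is real.}\end{defin}

Equivalent germs have the same $n$ and the same $r$. Finally, on $\R^d\times\C^n$, with the coordinates $(s^a,z^j)$, we define
\begin{equation}\label{LD}
\V=span\Big\{\frac{\partial}{\partial s^a},\frac{\partial}{\partial\bar z^j}\Big\},\qquad \LL_D=\V\oplus D.
\end{equation}
A holomorphic frame of $D$ shows that $\LL_D$ is an elliptic, complex Dirac structure. If $D$ is centered, $\rho(\LL_D)_0=\V_0$.

\section{The transversal holomorphic structure}
We shall use the following theorem (\cite{B}, Main Theorem, combined with \cite{AB}, Theorem 1.4). {\it Near any point, a generalized complex structure of $TM\oplus T^*M$ is carried, by a diffeomorphism and a real, closed $B$-field, to the product of $\{Y-\ii i(Y)\omega\}$ and $T^{0,1}\C^l\oplus graph\,\sharp_Q$. Here $\omega$ is a constant symplectic form on $\R^{2k}$ and $Q$ is a holomorphic Poisson structure on $\C^l$ that vanishes at the origin.} We only need one consequence:

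\vspace{2mm}\noindent$(*)$ there are coordinates, centered at the given point, in which the constant vector fields with values in the image of the anchor at that point lift, linearly, to commuting sections of the structure.\vspace{2mm}

We first extend $(*)$ to complex Lie algebroids \cite{W}, where the anchor $\rho$ takes values in $T_cM$ and ellipticity is defined as above. The idea of passing to the dual bundle is classical; for its use in generalized complex geometry see \cite{HJ}. Splitting theorems under constant rank hypotheses were given in \cite{A,AR}.

\begin{theorem}\label{NN}
Let $\A$ be an elliptic, complex Lie algebroid on $M$ and $x\in M$. There are coordinates $(s,z)\in\R^d\times\C^n$ centered at $x$, and commuting local sections of $\A$ with the anchors $\partial/\partial s^a$, $\partial/\partial\bar z^j$, such that these anchors span $\rho(\A_x)$.
\end{theorem}
\begin{proof}
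Take coordinates $x^\mu$ and a local frame $e_1,...,e_m$ of $\A$, with
$$\rho(e_i)=\sum\rho_i^\mu\frac{\partial}{\partial x^\mu},\qquad [e_i,e_j]=\sum c_{ij}^le_l.$$
Put $\tilde M=M\times\C^m\times\R^\varepsilon$, where $\varepsilon\in\{0,1\}$ makes the dimension even. Denote the new coordinates by $\zeta_i$ and, if $\varepsilon=1$, by $\tau$. Define a complex bivector field on $\tilde M$ by
$$\{x^\mu,x^\nu\}=0,\quad\{\zeta_i,x^\mu\}=\rho_i^\mu,\quad\{\zeta_i,\zeta_j\}=\sum c_{ij}^l\zeta_l,$$
and by asking $\bar\zeta_i,\tau$ to be Casimir functions. The Lie algebroid axioms give the Jacobi identity on the coordinates, hence on all functions. Therefore, the sections $\epsilon_f=\{f,\cdot\}+df$ of $T_c\tilde M\oplus T_c^*\tilde M$ satisfy $[\epsilon_f,\epsilon_{f'}]=\epsilon_{\{f,f'\}}$. Let
$$\mathcal{I}=span\Big\{\epsilon_{x^\mu},\frac{\partial}{\partial\bar\zeta_i},\frac{\partial}{\partial\tau}\Big\},\qquad
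\tilde\A=span\{\epsilon_{\zeta_i}\}\oplus\mathcal{I}.$$
The bundle $\tilde\A$ is isotropic of rank $\dim\tilde M$. We have $[\epsilon_{\zeta_i},\epsilon_{\zeta_j}]\equiv\sum c_{ij}^l\epsilon_{\zeta_l}$ modulo $\mathcal{I}$, and all the other brackets of the indicated generators belong to $\mathcal{I}$. Thus, $\tilde\A$ is a complex Dirac structure.

The anchors of $\mathcal{I}$ are vertical for the projection $p:\tilde M\to M$. The anchor of $\epsilon_{\zeta_i}$ projects to $\rho(e_i)$, and it equals $\rho(e_i)$ at $o=(x,0,0)$. Hence, $R=\rho(\tilde\A_o)$ is the direct sum of $\rho(\A_x)\subseteq T_{c,x}M$ and of a vertical space that contains $\partial/\partial\bar\zeta_i$ and $\partial/\partial\tau$. In particular, $R+\bar R=T_{c,o}\tilde M$.

The space $\tilde\A_o$ is defined by $R$ and a form $\vartheta\in\wedge^2R^*$. It has no non zero real vector iff ${\rm Im}\,\vartheta$ is non degenerate on $R\cap T_o\tilde M$ \cite{G}. The latter space has an even codimension, hence an even dimension. We can therefore achieve non degeneracy by a constant, {\it complex} $B$-field. This operation does not change the Lie algebroid $\tilde\A$, and it produces a generalized complex structure near $o$. It follows that $(*)$ holds for $\tilde\A$.

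In the coordinates given by $(*)$, let $N$ be the linear subspace that is tangent at $o$ to $M\times\{0\}$. We identify $N$ with $M$ by the local diffeomorphism $p|_N$. By ellipticity, $N$ has linear coordinates $(s,z)$ such that the vectors $\partial/\partial s^a,\partial/\partial\bar z^j$ span $\rho(\A_x)\subseteq R$. Denote these vectors, extended to constant vector fields of $\tilde M$, by $Y_\lambda$. By $(*)$, they are the anchors of commuting sections
$$\tilde\sigma_\lambda\equiv\sum f_\lambda^i\epsilon_{\zeta_i}\pmod{\mathcal{I}}$$
of $\tilde\A$. The projection of the anchor of $\tilde\sigma_\lambda$, and the coefficient of $\epsilon_{\zeta_l}$ in $[\tilde\sigma_\lambda,\tilde\sigma_\nu]=0$, give
$$p_*Y_\lambda=\sum f_\lambda^i\rho(e_i),\qquad
Y_\lambda f_\nu^l-Y_\nu f_\lambda^l+\sum c_{ij}^lf_\lambda^if_\nu^j=0.$$
Since the fields $Y_\lambda$ are tangent to $N$, these equations restrict to $N$. There they say that the sections $\sigma_\lambda=\sum(f^i_\lambda|_N)e_i$ have the anchors $Y_\lambda$ and commute.
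\end{proof}

If the anchor is injective, Theorem \ref{NN} is Nirenberg's theorem \cite{N}: an involutive, elliptic subbundle of $T_cM$ is constant in suitable coordinates. Next, we straighten the commuting sections inside $E_c$.

\begin{lemma}\label{straight}
a) Let $K\subseteq E_c$ be an isotropic subbundle over $\R^d\times\C^n$ that is closed under the bracket and is mapped isomorphically onto $\V$ by $\rho$. Then $K=\G(u,\alpha)\V$ near $0$, for some $u,\alpha$ that vanish at $0$.

b) Every gauge transformation is of the form $\G(u,\alpha)$. The same holds for the holomorphic gauge transformations of $\E_n$, with holomorphic $u,\alpha$.
\end{lemma}
\begin{proof}
a) Let $a(Y)$ be the $\g_c$-component of the lift of $Y\in\V$ to $K$. The lifts of constant fields $Y,Y'$ commute, because their bracket lies in $K$ and has the anchor zero. Hence,
$$Ya(Y')-Y'a(Y)+[a(Y),a(Y')]_\g=0.$$
Therefore, there is a map $g$ to a complex Lie group with the Lie algebra $\g_c$ such that $g(0)=1$ and $a(Y)=-(Yg)g^{-1}$ for $Y\in\V$. On $s=0$ this is the theorem of Koszul and Malgrange \cite{KM}, and one extends $g$ by parallel transport along the rays of $\R^d$. Put $g=\exp u$, with $u(0)=0$. By (\ref{ad}), the $\g_c$-component of $e^{\ad u}Y$ is
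$$-\sum_{j\geq0}\frac{1}{(j+1)!}(\ad_\g u)^j(Yu)=-(Yg)g^{-1}=a(Y).$$
Thus, $e^{-\ad u}K$ has no $\g_c$-component. Being isotropic, it equals $\{Y-i(Y)B\,/\,Y\in\V\}$ for a complex $2$-form $B$. Being closed under the bracket, it satisfies $i(Y')i(Y)dB=0$ for $Y,Y'\in\V$.

Grade the forms by the number of factors $dz^j$ and write $d=d'+\partial$, where $d'=d_s+\bar\partial$ preserves the degree. The last condition means that $dB$ has no component of degree $0$ or $1$. The operator $d'$ satisfies the Poincar\'e lemma \cite{T}. Hence, the component of degree $0$ of $B$ is $d'\alpha_0$, with $\alpha_0$ of degree $0$. The component of degree $1$ of $B-d\alpha_0$ is then $d'$-closed, so it is $d'\alpha_1$, with $\alpha_1$ of degree $1$. For $\alpha=\alpha_0+\alpha_1$ we get $i(Y)B=i(Y)d\alpha$ for $Y\in\V$. We subtract a constant form to obtain $\alpha(0)=0$.

b) Apply a), with $n=0$, to $K=\G(T_cM)$. Then $\G'=\G(u,\alpha)^{-1}\G$ fixes the vectors of $T_cM$. Like any gauge transformation, it fixes those of $T_c^*M$, hence it preserves $\g_c$. Since $\G'$ commutes with the operators $\ad(\partial/\partial s^a)$, it is constant on $\g_c$, and so it is the identity. In the holomorphic case one repeats the proof with $T^{1,0}\C^n$ in place of $\V$, using the holomorphic Frobenius theorem and Poincar\'e lemma.
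\end{proof}

\begin{theorem}\label{exist}
Near any point, and in suitable coordinates, an elliptic, complex Dirac structure $\LL\subseteq E_c$ equals $\G(\LL_D)$, where $\G$ is a gauge transformation and $D$ is a centered, holomorphic Dirac structure.
\end{theorem}
\begin{proof}
Apply Theorem \ref{NN} to the Lie algebroid $\LL$, and Lemma \ref{straight} to the span of the commuting sections. We get $\G$ such that $\LL'=\G^{-1}\LL$ contains $\V$ and $\rho(\LL'_0)=\V_0$. Then $\LL'\subseteq\V^\perp=\V\oplus\E_n$, so that $\LL'=\V\oplus D$ for a smooth subbundle $D$ of (the pullback of) $\E_n$, with $\rho(D_0)=0$. For a constant field $Y\in\V$, the operator $\ad Y$ differentiates the components, and it preserves $\Gamma D$. If we write $D$ as a graph in a constant splitting of $\E_n$, the matrix of the graph is therefore annihilated by $\V$, i.e., it is a holomorphic function of $z$ alone. Since $\LL'$ is a complex Dirac structure, $D$ is a holomorphic Dirac structure.
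\end{proof}

The coordinates of Theorem \ref{exist}, and even the local foliation $z=const.$, are not unique. Nevertheless, $D$ is well defined up to isomorphism.

\begin{theorem}\label{unique}
Let $D,D'$ be centered, and let $\Psi$ be a complex isomorphism that sends $\LL_D$, on $M=\R^d\times\C^n$, to $\LL_{D'}$, on $\R^{d'}\times\C^{n'}$. Then $d=d'$, $n=n'$, and there is a holomorphic isomorphism $\chi$ with $\chi(D)=D'$ and $\chi_\g=\Psi_\g$.
\end{theorem}
\begin{proof}
The dimensions of the manifolds and the ranks of the anchors at $0$ give $d=d'$, $n=n'$. Put $\LL=\LL_D$ and $K=\Psi^{-1}\V\subseteq\LL$. We will construct a complex isomorphism $\Xi$ such that
\begin{equation}\label{Xi}\Xi(\LL)=\LL,\qquad\Xi(\V)=K,\qquad\Xi_\g=Id.\end{equation}
This suffices. Indeed, $\Psi\Xi$ preserves $\V$, hence it preserves the sheaf of the sections $e$ of $\V^\perp$ with $[\Gamma\V,e]\subseteq\Gamma\V$, taken modulo $\Gamma\V$. This is the sheaf of holomorphic sections of $\E_n$, with its metric, its bracket and its action on the functions annihilated by $\V$. The sections that lie in $\LL_D$ give those of $D$. Thus, $\Psi\Xi$ induces the required $\chi$.

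Let $\delta_1,...,\delta_m$ be a holomorphic frame of $D$. Put $\hat M=M\times\C^m$, with the new coordinates $c^i$, and denote by $\hat E$ the corresponding algebroid (\ref{bracket}). For a subbundle $H\subseteq E_c$, put $\hat H=H\oplus T_c\C^m\subseteq\hat E_c$. Then $\hat\LL$ is a complex Dirac structure, and $\hat\V,\hat K$ are involutive subbundles of $\hat\LL$, of corank $m$. The section
$$b=\sum c^i\delta_i+\overline{\sum c^i\rho(\delta_i)}$$
belongs to $\hat\LL$ and vanishes at the origin. Its anchor is real and vanishes to the second order at the origin, because $D$ is centered. The time one flow $\Theta$ of $b$ therefore preserves $\hat\LL$ and covers a diffeomorphism $\vartheta$ with $d\vartheta_0=Id$. For $v\in\g_c$, we have $[b,v]=d\langle b,v\rangle$ at the origin, whence $\Theta_\g=Id$. For $e\in\Gamma\hat\LL$, we have $[b,e]=-[e,b]=-\sum dc^i(\rho e)\delta_i$ at the origin, whence
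\begin{equation}\label{Theta}\Theta e=e-\sum dc^i(\rho e)\,\delta_i(0)\qquad(e\in\hat\LL_0).\end{equation}

Since $\rho(K_0)=\rho(\LL_0)=\V_0$, there are linear forms $\lambda^i$ such that
$$K_0=\Big\{Y+\sum\lambda^i(Y)\delta_i(0)\,/\,Y\in\V_0\Big\}.$$
Put $\mathcal{K}=\hat\V\cap\Theta^{-1}\hat K\subseteq T_c\hat M$. By (\ref{Theta}),
$$\mathcal{K}_0=\{Y+C\,/\,Y\in\V_0,\ C\in T_{c,0}\C^m,\ dc^i(C)=-\lambda^i(Y)\}.$$
These are $m$ independent conditions, so the intersection is transversal in $\hat\LL$, and $\mathcal{K}$ is an involutive subbundle near the origin. It is elliptic, because $\mathcal{K}_0$ contains $T^{0,1}_0\C^m$ and projects onto $\V_0$. Take coordinates in which $\mathcal{K}$ is constant. Extend $\lambda=(\lambda^i)$ to a complex linear map $T_{c,0}M\to\C^m$. In the chosen coordinates, let $N$ be the linear subspace with $T_0N=\{(Y,-\lambda(Y))\,/\,Y\in T_0M\}$. Then $\mathcal{K}\cap T_cN$ has a constant rank along $N$, which is equal to $rank\,\V$, as we see at the origin. Both $N$ and $\vartheta(N)$ are graphs over $M$.

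For a graph $N$, identified with $M$, consider the usual restriction map
$$R_N(\hat Y+v+\hat\eta)=\hat Y+v+\hat\eta|_N\in E_c,$$
defined on the vectors of $\hat E_c|_N$ with $\hat Y\in T_cN$. It is onto, its kernel is the annihilator of $T_cN$, and it respects metrics and brackets. It sends the part of $\hat H$ on which it is defined onto $H$. Therefore, the formula $\Xi\circ R_N=R_{\vartheta(N)}\circ\Theta$ defines a complex isomorphism with $\Xi(\LL)=\LL$ and $\Xi_\g=Id$. The image $R_N(\mathcal{K}\cap T_cN)$ is contained in $\V$ and has the same rank, so it is $\V$. Since $\Theta(\mathcal{K})\subseteq\hat K$, we get $\Xi(\V)\subseteq K$, and (\ref{Xi}) follows.
\end{proof}

\section{The classification theorem}
Let $D\subseteq\E_n$ be centered and let $k\geq0$ be an integer. Choose a complement $W'$ of $W^\perp$ in $\g$ and a basis $w_1,...,w_r$ of $W'$. On $\R^{2k}\times\R^r\times\C^n$, with the coordinates $(p_j,q^j)$, $y^a$, $z$, define the {\it model structure}
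\begin{equation}\label{model}
\LL(k,D)=\G\Big(\ii\sum_{a=1}^ry^aw_a,\ \ii\sum_{j=1}^kp_jdq^j\Big)(\LL_D).
\end{equation}
To compare $\G(\LL_D)$ with (\ref{model}) we use a Moser argument (cf.\ \cite{St} for $\g=0$). Fix $D$ and $d$. Let $\mathcal{O}$ be the open set of the pairs $(A,B)$ such that $\gamma(A,B)(\LL_D)_0$ contains no non zero real vector. Then $\G(u,\alpha)\LL_D$ is a generalized complex structure near $0$ iff $((du)_0,(d\alpha)_0)\in\mathcal{O}$.

\begin{lemma}\label{moser}
The isomorphism class of $\G(u,\alpha)\LL_D$ depends only on the connected component of $\mathcal{O}$ that contains $((du)_0,(d\alpha)_0)$.
\end{lemma}
\begin{proof}
Two pairs that yield the same component can be joined by a smooth path $(u_t,\alpha_t)$, $0\leq t\leq1$, of pairs that vanish at $0$ and whose differentials at $0$ stay in $\mathcal{O}$. Put $\G_t=\G(u_t,\alpha_t)$. The bundles $\LL_t=\G_t\LL_D$ are generalized complex structures on a common neighborhood of $0$. We have
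$$\dot\G_t=(\ad e_t)\G_t,\qquad e_t=\dot\alpha_t+\int_0^1e^{\lambda\ad u_t}\dot u_t\,d\lambda,\qquad e_t(0)=0.$$
Since $E_c=E\oplus\LL_t$ over $\R$, we may write $e_t=a_t+\ell_t$, with $a_t\in\Gamma E$ and $\ell_t\in\Gamma\LL_t$, both vanishing at $0$. Let $\Psi_t$ be the flow of the real section $a_t$. For $\sigma\in\Gamma\LL_D$ we get
$$\frac{d}{dt}(\Psi_t^{-1}\G_t\sigma)=\Psi_t^{-1}[\ell_t,\G_t\sigma]\in\Gamma(\Psi_t^{-1}\LL_t).$$
Thus, at each point, a frame of $\Psi_t^{-1}\LL_t$ has its $t$-derivative in its own span. Hence, $\Psi_t^{-1}\LL_t$ does not depend on $t$.
\end{proof}

The linear algebra in the next proof is close to that of \cite{CD}.

\begin{prop}\label{real}
The model $\LL(k,D)$ is a generalized complex structure near $0$. Conversely, if $\G$ is a gauge transformation on $\R^d\times\C^n$ and $\G(\LL_D)$ is a generalized complex structure, then $d=2k+r$ for some $k\geq0$, and $\G(\LL_D)$ is isomorphic to $\LL(k,D)$.
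\end{prop}
\begin{proof}
Put $S=T_0\R^d$. We have $(\LL_D)_0=\V_0\oplus\lf\oplus span\{dz^j\}$. Moreover, $\lf+\bar\lf=(\lf\cap\bar\lf)^\perp=W_c^\perp$, so that ${\rm Im}\,\lf=W^\perp$.

First, let $A':T_0M\to W'$ be a real linear map and $\omega$ a real $2$-form. We claim that $(\ii A',\ii\omega)\in\mathcal{O}$ iff
\begin{equation}\label{crit}
A'(S)=W'\quad\mbox{and}\quad\omega\mbox{ is non degenerate on }S\cap\ker A'.
\end{equation}
Indeed, suppose that the image by (\ref{gamma}) of $Y+v+\eta\in(\LL_D)_0$ is real. Then $Y\in S$ and $A'Y={\rm Im}\,v\in W'\cap W^\perp=0$, hence $v\in W$. The covector part of the image is $\eta-\ii(i(Y)\omega-\langle A'(\cdot),v\rangle)$. It is real for some $\eta\in span\{dz^j\}$, which is then unique, iff
$$i(Y)\omega|_S=\langle A'(\cdot),v\rangle|_S.$$
Thus, real vectors correspond to the solutions $(Y,v)\in(S\cap\ker A')\times W$ of this equation. The pairing of $W$ with $W'$ is non degenerate. Hence, there is no non zero solution with $Y=0$ iff $A'(S)=W'$. In that case the right hand side runs through the annihilator of $S\cap\ker A'$ in $S^*$, and the claim follows. The model (\ref{model}) satisfies (\ref{crit}), which proves the first assertion.

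Now, let $\G=\G(u,\alpha)$ (Lemma \ref{straight}), with the differentials $(A,B)\in\mathcal{O}$ at $0$. Since $\g_c=\g+\ii W'+\lf$, we may write $A=A_1+\ii A'+A_2$, where $A_1,A',A_2$ send $T_0M$ to $\g,W',\lf$, respectively. The maps (\ref{gamma}) form a group, in which the arguments $A$ add up, while the factors $\gamma(0,B)$ are central and shift the argument $B$. Hence, there are real $2$-forms $B_1,\omega$ such that
$$\gamma(A,B)=\gamma(A_1,B_1)\,\gamma(\ii A',\ii\omega)\,\gamma(A_2,0).$$
The first factor is real. The last factor preserves $(\LL_D)_0$, because $\lf$ is isotropic. Both facts persist if we multiply $A_1,B_1,A_2$ by $t\in[0,1]$. This joins $(A,B)$ to $(\ii A',\ii\omega)$ inside $\mathcal{O}$.

By (\ref{crit}), $d=2k+r$. A linear change of the coordinates $s$ is an isomorphism that preserves $\LL_D$, and we use it to obtain
$$A'|_S=\sum w_ady^a,\qquad\omega|_{S\cap\ker A'}=\sum dp_j\wedge dq^j.$$
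Then (\ref{crit}) holds along the segment from $(\ii A',\ii\omega)$ to the pair of the model, and Lemma \ref{moser} ends the proof.
\end{proof}

In particular, the isomorphism class of (\ref{model}) does not depend on the choice of the vectors $w_a$. We can now prove our main result.

\begin{theorem}\label{main}
Let $\LL$ be a generalized complex structure of a transitive Courant algebroid on $M$, with the quadratic Lie algebra $\g$, and let $x$ be any point of $M$. Then the germ of $\LL$ at $x$ is isomorphic to a model $\LL(k,D)$, where $2k$ is the rank of the Poisson structure at $x$, $D\subseteq\E_n$ is centered, and
$$\dim M=2k+r(D)+2n.$$
Every pair $(k,D)$ occurs. For two models $\LL(k,D)$, $\LL(k',D')$ the following conditions are equivalent:

i) they are isomorphic;

ii) they are related by a complex isomorphism $\Psi$ such that $\Psi_\g$ is real;

iii) $k=k'$, and $D$ is equivalent to $D'$.
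\end{theorem}
\begin{proof}
The existence of the model, and the fact that every pair occurs, follow from Theorem \ref{exist} and Proposition \ref{real}. The kernel of the Poisson structure consists of the covectors that are real parts of vectors of $\LL\cap\ker\rho$. At the origin of the model, these vectors are
$$v+\eta+\ii\sum\langle w_a,v\rangle dy^a\qquad(v\in\lf,\ \eta\in span\{dz^j\}),$$
and the real part is a covector iff $v\in\ii W$. The kernel is therefore spanned by $dy^a$, ${\rm Re}\,dz^j$, ${\rm Im}\,dz^j$, and the rank is $2k$.

Obviously, i) implies ii). Assume ii). By composing $\Psi$ with the gauge transformations of (\ref{model}), we get a complex isomorphism from $\LL_D$ to $\LL_{D'}$ with the same $\Psi_\g$. By Theorem \ref{unique}, $D$ and $D'$ are equivalent and $2k+r=2k'+r'$. Since $r=r'$, iii) follows.

Assume iii), with $D'=\chi(D)$, where $\chi$ covers the biholomorphism $\varphi$. By Lemma \ref{straight} b), $\chi=\varphi_*\circ\chi_\g\circ\G(u,\alpha)$, with holomorphic $u,\alpha$ and with $\chi_\g$ acting as a constant map. On $\R^{2k+r}\times\C^n$, the map $\Lambda=(Id\times\varphi)_*\circ\chi_\g$ is a real isomorphism. Both $\Lambda$ and $\G(u,\alpha)$ preserve $\V$, whence $\LL_{D'}=\Lambda\G(u,\alpha)\LL_D$. If $\G'$ is the gauge transformation of the second model, we get
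$$\Lambda^{-1}\LL(k,D')=\big(\Lambda^{-1}\G'\Lambda\,\G(u,\alpha)\big)\LL_D.$$
The map in parentheses is a gauge transformation. By Proposition \ref{real}, the right hand side is isomorphic to $\LL(k,D)$, which is i).
\end{proof}

\begin{rem}{\rm For $\g=0$, Theorem \ref{main} is the classification of \cite{B,BG}. The normal forms of \cite{CD} correspond to constant structures $D=\lf\oplus T^{*1,0}\C^n$. Notice also that (\ref{model}) is real analytic. Thus, every generalized complex structure of a transitive Courant algebroid is real analytic in a suitable local chart of the algebroid.}\end{rem}

\section{Stable structures and generalized almost contact structures}
We return to the stable case $\g=\R^{h,h}$. Here, the gauge transformation in (\ref{model}) has constant coefficients, given by (\ref{gamma}). A subspace $\lf=\lf^\perp\subseteq\g_c$ is equivalent to an isotropic subspace $W\subseteq\g$ and an orthogonal complex structure of $W^\perp/W$. This quotient has the signature $(h-r,h-r)$, so that $h-r$ is even. By Witt's theorem, each such $r$ corresponds to one orbit of $O(h,h)$; we fix a representative $\lf_r$. We also fix a basis of $\lf_r$ and the dual basis of an isotropic complement, and denote them by $dt^a$ and $\partial/\partial t^a$. This identifies the sections of $\E_n$ with the translation invariant, holomorphic pairs of a vector field and a $1$-form on $\C^n\times\C^h$.

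\begin{corol}\label{stable}
Every germ of a stable, generalized complex structure of index $h$, twisted or not, is isomorphic to a model $\LL(k,graph\,\sharp_\Pi)$ on $\R^{2k}\times\R^r\times\C^n$. Here $r\in\{h,h-2,...\}$, $r\geq0$, and
\begin{equation}\label{Pi}
\Pi=Q+\sum_{a}V_a\wedge\frac{\partial}{\partial t^a}+\sum_{a<b}c_{ab}\frac{\partial}{\partial t^a}\wedge\frac{\partial}{\partial t^b}
\end{equation}
is a holomorphic, translation invariant Poisson structure on $\C^n\times\C^h$ that vanishes for $z=0$. All such triples $(k,r,\Pi)$ occur.
\end{corol}
\begin{proof}
We may assume that $\lf=\lf_r$. Then $D_0=span\{dz^j,dt^a\}$, hence $D$ is the graph of a holomorphic bivector field (\ref{Pi}) that vanishes for $z=0$. The graph is a Dirac structure iff $\Pi$ is Poisson.
\end{proof}

The next result describes the global object that replaces the foliation of \cite{V} for an arbitrary structure.

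\begin{corol}\label{fol}
For any stable, generalized complex structure $\LL$, the distribution $\Delta=TM\cap\rho(\LL)$ defines a generalized foliation of $M$. Locally, it is the product of $\R^{2k+r}$ by the holomorphic foliation of $D$. The germs of $\LL$ at any two points of a leaf are isomorphic, so that $k$ and the class of $D$ are invariants of the leaf.
\end{corol}
\begin{proof}
Gauge transformations preserve the anchor, hence $\Delta=T\R^{2k+r}\oplus{\rm Re}\,\rho(D)$ in a model. This proves the first two assertions. It also shows that $\Delta$ is spanned by the anchors of the sections $\ell$ of $\LL$ with a real anchor. The local flows of such sections are complex isomorphisms that preserve $\LL$. Since $\g$ is abelian, $[\ell,v]=d\langle\ell,v\rangle$ for a constant $v\in\g_c$, so these flows induce the identity on $\g_c$. We conclude by the implication ii) $\Rightarrow$ i) of Theorem \ref{main}.
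\end{proof}

\begin{example}\label{dim3}{\rm Let $h=1$ and $\dim M=3$. Then $r=1$. Either $k=1$, $n=0$, which gives a single germ, or $k=0$, $n=1$. In the second case, for a null basis of $\R^{1,1}$ with $\langle e,e'\rangle=1$, we have
$$D=span\Big\{e+f(z)\frac{\partial}{\partial z},\ dz-f(z)e'\Big\},\qquad f(0)=0,$$
where $f$ is an arbitrary holomorphic germ. By Lemma \ref{straight} b), the equivalences between such structures are generated by biholomorphisms, by the maps $(e,e')\mapsto(\lambda e,\lambda^{-1}e')$ with $\lambda\in\R^*$, and by $\G(ae+be',0)$ with holomorphic $a,b$. The second type multiplies $dz/f$ by $\lambda$. By (\ref{gamma}), the third type replaces $f$ by $f/(1-f\,da/dz)$, i.e., $dz/f$ by $dz/f-da$. A germ of a meromorphic $1$-form with a pole is determined, up to biholomorphism, by the order of the pole and the residue. Hence, the complete list for $k=0$ consists of $f=0$ and of the forms
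$$\frac{dz}{f}=\frac{\mu\,dz}{z}\ \ (\mu\in\C^*),\qquad
\frac{dz}{f}=\Big(\frac{1}{z^m}+\frac{\mu}{z}\Big)dz\ \ (m\geq2,\ \mu\in\C),$$
where $\mu$ is taken up to a non zero real factor.}\end{example}

\begin{example}\label{jump}{\rm Let $h=r=2$, $k=0$, $n=1$ and $\Pi=z\,(\partial/\partial t^1)\wedge(\partial/\partial t^2)$, where the bases are real. On $\R^2\times\C$ we have $\dim\Delta=2$ everywhere, while $r=2$ if $z$ is real and $r=0$ otherwise. Hence, the Poisson structure has the rank $2$ outside the real hypersurface ${\rm Im}\,z=0$, and it vanishes on that hypersurface. This cannot happen for the product of a symplectic structure, a holomorphic Poisson structure and a constant structure. Thus, the product form of Bailey's theorem does not extend to the stable case.}\end{example}

Finally, we discuss the structures of \cite{V}. A {\it generalized, almost contact structure of codimension $h$} consists of a bivector field $P$, a $2$-form $\theta$, an endomorphism $F$ of $TM$, vector fields $Z_a$ and $1$-forms $\xi^a$ $(a=1,...,h)$ such that
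\begin{equation}\label{alg}\begin{array}{l}
\sharp_P(\alpha\circ F)=F\sharp_P\alpha,\quad\theta(FX,Y)=\theta(X,FY),\quad\xi^a(Z_b)=\delta^a_b,\vspace{1mm}\\
FZ_a=0,\quad\xi^a\circ F=0,\quad i(Z_a)\theta=0,\quad i(\xi^a)P=0,\vspace{1mm}\\
F^2=-Id-\sharp_P\flat_\theta+\sum\xi^a\otimes Z_a.\end{array}
\end{equation}
It is {\it normal} if the tensors $F$, $P+\sum Z_a\wedge\partial/\partial t^a$, $\theta+\sum\xi^a\wedge dt^a$ define a generalized complex structure of $M\times\R^h$.

For a normal structure, the Poisson structure of $M$ is $P$, and $\Delta=\rho\mathcal{J}(\ker\rho)=im\,\sharp_P\oplus span\{Z_a\}$. Hence, $r=h$ at every point. This excludes Example \ref{jump} and all the models with $r<h$. It also excludes the germs of Example \ref{dim3} with $f\not\equiv0$. Indeed, for these germs $\dim\Delta$ jumps, while the structure projected to a surface by \cite{V}, Theorem 3.2, has a locally constant type.

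The following criterion was proved in \cite{V}, Theorem 3.1, under the hypothesis that $-1$ is nowhere an eigenvalue of $\sharp_P\flat_\theta$. That hypothesis is not needed. We denote by $\mathcal{N}_F$ the Nijenhuis tensor, and we put $\theta_F(X,Y)=\theta(FX,Y)$ and
$$R_{(P,F)}(\alpha,X)=\sharp_P(L_X(\alpha\circ F)-L_{FX}\alpha)-(L_{\sharp_P\alpha}F)X.$$

\begin{theorem}\label{normal}
A generalized, almost contact structure is normal iff
\begin{equation}\label{norm}\begin{array}{l}
[P,P]=0,\quad R_{(P,F)}=0,\quad[Z_a,Z_b]=0,\vspace{1mm}\\
L_{Z_a}P=0,\quad L_{Z_a}\theta=0,\quad L_{\sharp_P\alpha}\xi^a=0,\vspace{1mm}\\
\mathcal{N}_F(X,Y)=\sharp_P(i(X\wedge Y)d\theta)-\sum d\xi^a(X,Y)Z_a,\vspace{1mm}\\
d\theta_F(X,Y,Z)=\sum_{Cycl(X,Y,Z)}d\theta(FX,Y,Z).\end{array}
\end{equation}
\end{theorem}
\begin{proof}
The first part of Vaisman's proof, which does not use the eigenvalue hypothesis, shows that normality is equivalent to (\ref{norm}) together with
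\begin{equation}\label{extra}
L_{Z_b}\xi^a=0,\quad d\xi^a(FX,Y)+d\xi^a(X,FY)=0,\quad L_{Z_a}F=0.
\end{equation}
We deduce (\ref{extra}) from (\ref{alg}) and (\ref{norm}). If we evaluate $\xi^a$ on the condition for $\mathcal{N}_F$, we get $d\xi^a(FX,FY)=d\xi^a(X,Y)$. For $X=Z_b$, this gives $i(Z_b)d\xi^a=0$, which is the first condition (\ref{extra}). We also have $i(\sharp_P\alpha)d\xi^a=L_{\sharp_P\alpha}\xi^a=0$. Therefore, if we replace $X$ by $FX$ and use the expression of $F^2$, we get the second condition.

Put $T=L_{Z_a}F$. Then $TZ_b=0$. The condition for $\mathcal{N}_F(Z_a,Y)$ reads $FT=0$. The Lie derivative of the last equation (\ref{alg}) gives $FT+TF=0$, so that $TF=0$. Furthermore, since $L_{Z_a}P=0$,
$$0=R_{(P,F)}(\alpha,Z_a)=[Z_a,F\sharp_P\alpha]-F[Z_a,\sharp_P\alpha]=T\sharp_P\alpha.$$
Thus, $T$ vanishes on $im\,F+im\,\sharp_P+span\{Z_b\}$. By the last equation (\ref{alg}), this sum is $TM$. Hence, $T=0$.
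\end{proof}

\end{document}
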